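# Saddle-Node Curves and Multiple Limit Cycles at Boundary Hopf Bifurcations in Any Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

We study an Andronov-Hopf bifurcation that occurs on the switching manifold of an $N$-dimensional, piecewise-smooth, continuous system. Simpson, Kompala and Meiss followed the Hopf cycle until it grazes the manifold, and left open whether the saddle-node bifurcation known in the plane occurs in higher dimensions. We settle this for every $N$, with an explicit criterion and a sixth-order scaling law. We then treat the case in which the deciding coefficient vanishes. For degeneracies of finite order, the maximum number of limit cycles that bifurcate from the grazing cycle is exactly $N$ when $N\le6$. For every $N\ge7$ the maximum is finite but exceeds $N$, and it is at least $2N-O(1)$.

## 1. Introduction

Yeast grown in a chemostat can oscillate. In the eight-dimensional model of Jones and Kompala the cells favor whichever metabolic pathway gives the fastest growth. The vector field is therefore continuous, but its derivative jumps across *switching manifolds*. Simpson, Kompala and Meiss [1] found several points in this model at which a curve of Hopf bifurcations ends because the equilibrium reaches such a manifold. These points are now called *boundary Hopf bifurcations*.

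In the plane they were unfolded by Simpson and Meiss [2]. The Hopf cycle grazes the switching manifold on a curve tangent to the Hopf curve. Under a sign condition, a saddle-node curve lies at a sixth-order distance from the grazing curve. The Hopf and grazing curves were obtained in $N$ dimensions in [1, §5], using the center manifold of one smooth component of the system. That manifold is not invariant for orbits that cross the switching manifold, and the saddle-node curve was left open.

The closest further results concern piecewise-linear systems, in which a limit cycle emerges from the outermost orbit of a linear center. This was analyzed in two dimensions in [3] and in three in [4]. A degenerate three-dimensional case with two cycles was treated in [5]; see also the monograph [6]. More recently, Simpson [7] unfolded boundary Hopf bifurcations of three-dimensional discontinuous systems. Lu [8] bounded the number of cycles near a nonhyperbolic grazing orbit of a planar continuous system, assuming that the leading nonsmooth coefficient is nonzero. Here the dimension is arbitrary and that coefficient may vanish.

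The setting is described in §2. In §3 we reduce the problem to one scalar function and obtain the saddle-node curve (Theorem 3.3). In §4 we bound the number of cycles in degenerate cases (Theorems 4.1 and 4.2). Conclusions are given in §5 and proofs in Appendix A.

We use several established tools: discontinuity maps [9, 10], a spatial blow-up as in [7], the integral identity behind Popov's stability criterion [11], and Bautin's use of ideals and successive perturbations [12].

## 2. A boundary Hopf bifurcation in $N$ dimensions

Let $N\ge2$ and write $y^+=\max(y,0)$. A continuous system with switching manifold $x_1=0$ and $C^\infty$ components has the form
$$\dot x=f(x;\mu,\eta,\kappa)+x_1^+\,c(x;\mu,\eta,\kappa),\tag{2.1}$$
where $f$ and $c$ are $C^\infty$. The main parameters are $\mu$ and $\eta$. The vector $\kappa$ holds any finite number of further parameters. We call $\dot x=f$ the *left-half-system*, and as in [1] we arrange that $f(0;0,\eta,\kappa)=0$.

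Let $A_L$ and $A_R=A_L+c_0e_1^{\sf T}$ be the one-sided Jacobians at the origin when all parameters vanish. Let $p_L$ and $p_R$ be their monic characteristic polynomials. We assume throughout:

i) $A_L$ has simple eigenvalues $\pm{\rm i}\omega$, with $\omega>0$, and no others on the imaginary axis. The eigenvector $z$ for ${\rm i}\omega$ can be scaled so that $z_1=1$.

ii) The equilibrium $x^*$ of the left-half-system satisfies $d=-\partial_\mu x_1^*(0)>0$.

iii) The real part $\nu$ of the critical eigenvalues of $Df(x^*)$ satisfies $\nu_\eta=\partial_\eta\nu(0)\ne0$.

iv) $a\ne0$, where the Hopf normal form of $f$ at zero parameters is $\dot\zeta={\rm i}\omega\zeta+(a+{\rm i}\tilde a)|\zeta|^2\zeta+\cdots$, with $x={\rm Re}(\zeta z)+O(|\zeta|^2)$.

The jump in the Jacobian enters first through the real numbers $\alpha$ and $\beta$ defined by
$$\alpha+{\rm i}\beta=-\frac{2\,p_R({\rm i}\omega)}{p_L'({\rm i}\omega)}.\tag{2.2}$$

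By ii) and iii) we may change parameters and scale time so that $x_1^*=-\mu$ and the critical eigenvalues are $\eta\pm{\rm i}$. We use this normalization everywhere except in the statement of Theorem 3.3.

Setting $x=x^*+\mu X$ with $\mu>0$ gives
$$\dot X=F(X)+u\,c(x^*+\mu X),\qquad u=(X_1-1)^+,\tag{2.3}$$
where $F(X)=\mu^{-1}f(x^*+\mu X)$. The function $F$ extends smoothly to $\mu=0$, where (2.3) is piecewise linear. When all parameters vanish, the periodic orbit
$$\Gamma=\{{\rm Re}(e^{{\rm i}t}z):t\in\mathbb R\}$$
touches the plane $X_1=1$ at one point.

## 3. The saddle-node curve

The first lemma places all periodic orbits near $\Gamma$ on one branch. Its parameter $\rho$ measures how far an orbit penetrates the region $X_1>1$.

**Lemma 3.1.** *Consider (2.3) with $\mu\ge0$ and all parameters small. There are a neighborhood $\mathcal U$ of $\Gamma$ and a $C^1$ function $H(\rho;\mu,\kappa)$, defined for $|\rho|<\rho_0$, with the following properties.*

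*(a) When $\eta=H(\rho)$ there is a periodic orbit $\Gamma_\rho$. It misses, grazes or crosses $X_1=1$ according as $\rho<0$, $\rho=0$ or $\rho>0$. These orbits are distinct and tend to $\Gamma$ as $(\rho,\mu,\kappa)\to0$. Any orbit that stays in $\mathcal U$ for all time is one of them, or is asymptotic to one of them in each direction of time.*

*(b) With $s=\sqrt{\rho^+}$,*
$$H(\rho)=\mu^2(1+\rho)^2E\big(\mu(1+\rho)\big)+I(s)\big(\psi_0+s^2\psi_1(s)\big),\tag{3.1}$$
*where $I=\oint_{\Gamma_\rho}u\,dt$. The functions $E$, $I/s^3$, $\psi_0$ and $\psi_1$ are smooth in their arguments and in $(\mu,\kappa)$, and $\psi_0$ is independent of $s$. At the origin $E=-a$ and $I/s^3=4\sqrt2/3$.*

*(c) One nontrivial Floquet multiplier $\chi$ of $\Gamma_\rho$ is near $1$, and ${\rm sgn}(1-\chi)={\rm sgn}\,H'(\rho)$. The others are near $e^{2\pi\lambda}$, where $\lambda$ ranges over the noncritical eigenvalues of $A_L$.*

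For $\mu>0$, the first term of (3.1) continues the branch over $-1<\rho\le0$, where it describes all Hopf cycles contained in $x_1\le0$. We call the orbits with $-1<\rho<\rho_0$ *principal cycles*.

To find the effect of crossing, put $H_0(s)=H(s^2;0,0)$. Write $X={\rm Re}(\zeta z)+Y$, with $Y$ in the hyperbolic subspace of $A_L$, which has dimension $n=N-2$. Let $B$ and $g^{\sf T}$ be the restrictions of $A_L$ and $e_1^{\sf T}$ to this subspace, and let $c_h$ be the component of $c_0$ in it. Consider
$$\dot\zeta=(\eta+{\rm i})\zeta+(\alpha+{\rm i}\beta)u,\qquad \dot Y=BY+c_hu,\qquad u=({\rm Re}\,\zeta+g^{\sf T}Y-1)^+,\tag{3.2}$$
and define
$$k(\theta;T)=g^{\sf T}({\rm Id}-e^{BT})^{-1}\big(e^{B\theta}-e^{B(T-\theta)}\big)c_h .$$

**Lemma 3.2.** *The order of vanishing and the leading Taylor coefficient of $H_0$ are the same for (2.3) and (3.2). For (3.2), the function $H_0$ and the period $T(s)$ of $\Gamma_{s^2}$ satisfy*
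$$\big(2\pi+O(s)\big)H_0=-\alpha I\,\big(1+O(s)\big)-\beta W,\qquad T=2\pi-\beta I+O(s^4).\tag{3.3}$$
*Here*
$$W(s)=\oint u\,g^{\sf T}\dot Y\,dt=\sum_{j\ge0}\partial_\theta^jk(0;T(s))\,M_j(s),\tag{3.4}$$
*where the $M_j$ are smooth and $M_j=m_js^{5+j}(1+O(s))$ for universal constants $m_j>0$.*

These lemmas answer the question of [1].

**Theorem 3.3.** *Consider (2.1) in its original parameters, with $N\ge2$ and $\kappa=0$. Suppose i)–iv) hold and $\alpha\ne0$. For small $\mu>0$, Hopf bifurcations occur on a smooth curve $\eta=h_1(\mu)$, and the Hopf cycle grazes on*
$$\eta=h_2(\mu)=h_1(\mu)-\frac{ad^2}{\nu_\eta}\mu^2+O(\mu^3).$$
*For small $\mu>0$ and small $\eta$:*

*(a) If $a\alpha>0$, there is exactly one principal cycle when $a\nu<0$, and none otherwise. It is hyperbolic, with ${\rm sgn}(\chi-1)={\rm sgn}\,a$.*

*(b) If $a\alpha<0$, principal cycles undergo a nondegenerate saddle-node bifurcation on the smooth curve*
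$$\eta=h_3(\mu)=h_2(\mu)-\frac{4\pi^2a^3d^6}{3\alpha^2\nu_\eta}\,\mu^6+O(\mu^7).\tag{3.5}$$
*There is one principal cycle when $a\nu\ge0$. There are two, with opposite signs of $\chi-1$, strictly between $h_1$ and $h_3$. There are none beyond $h_3$. Off this curve they are all hyperbolic.*

For $N=2$, equation (2.2) gives $\alpha={\rm tr}\,A_R$. In the coordinates of [2] we have $d=\omega^{-2}$ and $\nu_\eta=\frac12$, and (3.5) reduces to the formula obtained there.

For $N>2$ the stability of $A_R$ does not determine the sign of $\alpha$. For example, $p_L=(\lambda^2+1)(\lambda+1)$ and $p_R=(\lambda+4)^3$ give $\alpha=\frac52$. A stable Hopf cycle is then destroyed just after grazing, although every eigenvalue of $A_R$ is negative.

## 4. Degenerate bifurcations

The *order* $m$ of the bifurcation is the order of vanishing of $H_0$ at $s=0$. By Lemma 3.2 it depends only on $A_L$ and $A_R$.

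The *cyclicity* is the supremum of the integers $j$ with the following property: along some sequence $(\mu,\eta,\kappa)\to0$ with $\mu>0$, system (2.3) has $j$ distinct periodic orbits that all tend to $\Gamma$.

Put $k_j=\partial_\theta^jk(0;2\pi)$. Explicitly,
$$k_j=g^{\sf T}B^jc_h\quad(j\text{ even}),\qquad k_j=-g^{\sf T}B^j\coth(\pi B)\,c_h\quad(j\text{ odd}).$$

**Theorem 4.1.** *Consider (2.1) and suppose i)–iv) hold.*

*(a) If $\alpha\ne0$, then $m=3$ and the cyclicity is at most $2$. If $\alpha=0$, then $m\ge5$ and the cyclicity is at most $m-2$.*

*(b) If $\alpha=0\ne\beta$ and $k_j$ is the first nonzero number among $k_0,\dots,k_3$, then $m=5+j$.*

*(c) If $p_R({\rm i}\omega)=0$, or if $p_R/p_L$ is an even function, then $m=\infty$. For $N\le6$, in every other case $m\le N+2$.*

Let $\mathcal C(N)$ be the supremum of the cyclicity over all $N$-dimensional families (2.1) that satisfy i)–iv) and have finite order.

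**Theorem 4.2.**

*(a) $\mathcal C(N)=N$ for $2\le N\le6$.*

*(b) $N+1\le\mathcal C(N)<\infty$ for every $N\ge7$.*

*(c) There is an absolute constant $C_0$ such that $\mathcal C(N)\ge2N-C_0$ for all $N\ge2$.*

*The lower bounds are attained by hyperbolic cycles that are alternately asymptotically stable and unstable.*

The change at $N=7$ comes from the period. Since $T-2\pi$ is of order $s^3$, the term $j=1$ of (3.4) contributes at order $s^9$, where it can cancel the term $j=4$. That term can be the first nonzero one only when $n\ge5$.

## 5. Conclusions

In every dimension, the sign of $a\alpha$ decides whether the Hopf cycle survives grazing, and $\alpha$ is computed from the two characteristic polynomials. When $\alpha$ vanishes, the hyperbolic directions determine the bifurcation. The possible number of small coexisting attractors then grows at least linearly with $N$, although the smooth Hopf bifurcation is nondegenerate.

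The results concern principal cycles and a neighborhood of $\Gamma$. Other invariant sets may exist further into the region $X_1>1$. For $N\ge7$ we have not found the exact value of $\mathcal C(N)$, nor whether Theorem 4.1(c) lists all cases of infinite order. We have not computed $C_0$, or evaluated $\alpha$ for the yeast model.

## Appendix A. Proofs

### Proof of Lemma 3.1

Parameters are suppressed. Let $\varphi_t$ be the flow of $F$, and let $\Sigma$ be the surface $F_1=0$ near ${\rm Re}\,z$. It is transverse to the flow because $X_1=\cos t$ on $\Gamma$. As coordinates on $\Sigma$ take $\rho=X_1-1$ and the component $Y$ of $X$ in the hyperbolic subspace of $Df(x^*)$. The *base point* is $(\rho,Y)=(0,0)$ with all parameters zero.

**Step 1: the left return map.** Let $\mathcal P_L$ carry points near ${\rm Re}\,z$ to $\Sigma$ along $\varphi_t$, in a time near $2\pi$. When $\mu=0$ the flow is linear, and
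$$\mathcal P_L(\rho,0)=\big(e^{2\pi\eta}(1+\rho)-1,\,0\big).$$
Hence, at the base point, the derivative of $\mathcal P_L-{\rm id}$ with respect to $(\eta,Y)$ is block triangular. Its diagonal blocks are
$$2\pi\quad\text{and}\quad e^{2\pi B}-{\rm Id},\tag{A.1}$$
so it is invertible. The fixed points of $\mathcal P_L$ therefore form a smooth graph $(\eta,Y)=(H_L(\rho),Y_L(\rho))$.

Since $z_1=1$, the Hopf cycles of $f$ can be parameterized smoothly by $\varrho=\max(x_1-x_1^*)$. By the Hopf theorem [13] they occur at $\eta=\varrho^2E(\varrho)$, where $E$ is smooth and equals $-a$ at the origin. As $\varrho=\mu(1+\rho)$, the function $H_L$ is the first term of (3.1).

**Step 2: the excursion into $X_1>1$.** Label an incoming orbit by the point $P\in\Sigma$ that it would reach under $\varphi_t$. Let $\mathcal P$ map each label to the next. This map is conjugate to the return map on a section away from $X_1=1$, and it equals $\mathcal P_L$ for $\rho\le0$.

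Let $P=(s^2,Y)$ and $P_0=(0,Y)$. Then
$$\varphi_t(P)_1-1=s^2-t^2\gamma(t,P),$$
where $\gamma$ is smooth and equals $\frac12$ at the base point with $t=0$. Putting $t=s\theta$, the implicit function theorem gives an entry time $s\theta_-$ with $\theta_-$ smooth.

From that time let $X(t)$ follow the right-hand vector field. Along $\varphi_t(P)$ the two fields differ by $O(s^2)$ for $t=O(s)$. Gronwall's inequality then gives $X(t)-\varphi_t(P)=O(s^3)$. Thus
$$X_1(s\theta)-1=s^2U(\theta,s),\qquad U=1-\gamma(0,P_0)\theta^2+O(s),\tag{A.2}$$
with $U$ smooth. The exit time is $s\theta_+$, with $\theta_+$ smooth and $\theta_+=-\theta_-+O(s)$. Consequently $I=\int u\,dt$ is $s^3$ times a smooth function, whose base value is $4\sqrt2/3$. Because $U$ is even to leading order, $\int tu\,dt=O(s^5)$.

The point $Z(t)=\varphi_{-t}(X(t))$ equals $P$ at entry and satisfies
$$\dot Z=u\,D\varphi_{-t}(X(t))\,c=u\,\big(V_0+tV_1+O(s^2)\big),$$
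where $V_0$ and $V_1$ depend only on $P_0$. So $Z(s\theta_+)=P+IV_0+O(s^5)$. Applying $\mathcal P_L$ gives
$$\mathcal P(s^2,Y)=\mathcal P_L(s^2,Y)+I\,\big(J_0(Y)+s^2J_1(s,Y)\big),\tag{A.3}$$
with $J_0$ and $J_1$ smooth. In particular $\mathcal P$ is $C^1$ in $(\rho,Y)$ and the parameters.

**Step 3: fixed points.** By (A.1) the fixed points of $\mathcal P$ form a $C^1$ graph $(\eta,Y)=(H(\rho),Y(\rho))$, which is smooth in $s$ for $\rho\ge0$. Subtracting the fixed point equations of $\mathcal P$ and $\mathcal P_L$ gives
$$\mathcal J(s)\,(H-H_L,\;Y-Y_L)=-I\,(J_0+s^2J_1),$$
where $\mathcal J$ is the mean of $D_{(\eta,Y)}(\mathcal P_L-{\rm id})$ along the segment joining the two solutions. The solutions therefore differ by $O(s^3)$. It follows that $\mathcal J$ and $J_0$ differ from their values at $s=0$ by $O(s^2)$. This proves (3.1).

**Step 4: multipliers and other orbits.** Write $\mathcal P(\rho,Y)=(\hat\rho,\hat Y)$. Solve $\hat Y=Y$ for $Y$, and let $\Delta(\rho,\eta)$ be the resulting value of $\hat\rho-\rho$. Then $\Delta_\eta$ is near $2\pi$. On the branch, Schur's formula gives
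$$\det(D\mathcal P-{\rm Id})=\Delta_\rho\det(\partial_Y\hat Y-{\rm Id}),\qquad \Delta_\rho=-\Delta_\eta H'.$$
At the base point the eigenvalues of $D\mathcal P$ are $1$ and those of $e^{2\pi B}$. Hence $\chi-1=-(2\pi+o(1))H'$, which proves (c).

By the center manifold theorem for $C^1$ maps [14], every full orbit of $\mathcal P$ that stays near the base point lies on a locally invariant graph over $\rho$ with small Lipschitz constant. On this curve $\mathcal P$ is increasing. Such orbits are therefore monotone, and are either fixed or converge to fixed points in both directions. Taking $\mathcal U$ thin enough proves (a). $\Box$

### Proof of Lemma 3.2

The rank-one determinant formula gives $e_1^{\sf T}(\lambda-A_L)^{-1}c_0=1-p_R/p_L$. Taking the residue at $\lambda={\rm i}$ shows that $c_0={\rm Re}((\alpha+{\rm i}\beta)z)+c_h$. Hence
$$1-\frac{p_R(\lambda)}{p_L(\lambda)}=\frac{\alpha\lambda-\beta}{\lambda^2+1}+G(\lambda),\qquad G(\lambda)=g^{\sf T}(\lambda-B)^{-1}c_h,\tag{A.4}$$
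and systems (2.3) and (3.2) coincide when all parameters vanish. For both of them $H_0(s)=-\Delta(s^2,0)/(2\pi+O(s))$. This proves the first claim.

In (3.2) write $\zeta=p+{\rm i}q$. Over one period, both $\frac{d}{dt}|\zeta|^2$ and $u\dot X_1=\frac12\frac d{dt}u^2$ integrate to zero. Therefore
$$\eta\oint|\zeta|^2+\alpha\oint pu+\beta\oint qu=0,\qquad \eta\oint pu-\oint qu+\alpha\oint u^2+W=0 .$$
Eliminating $\oint qu$ gives the exact identity
$$\eta\oint\big(|\zeta|^2+\beta pu\big)+\alpha\oint(p+\beta u)u+\beta W=0 .$$
Integrating $\frac d{dt}\arg\zeta$ gives
$$2\pi=T+\oint u\,{\rm Im}\frac{\alpha+{\rm i}\beta}{\zeta}.$$
Since $\zeta=1+O(s)$ wherever $u>0$, these identities yield (3.3).

The periodic function $g^{\sf T}Y$ is the convolution, over one period, of $u$ with the $T$-periodic kernel
$$K(\theta)=g^{\sf T}({\rm Id}-e^{BT})^{-1}e^{B\theta}c_h,\qquad0<\theta<T .$$
Let $R(\theta)=\int u(t)u(t+\theta)\,dt$ be the autocorrelation of a single pulse of $u$. It is even and vanishes for $|\theta|\ge\tau=s(\theta_+-\theta_-)$. Integrating by parts,
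$$W=-\oint\dot u\,g^{\sf T}Y=-\int_{-\tau}^{\tau}K R'\,d\theta=-\int_0^\tau k(\theta;T)R'(\theta)\,d\theta,$$
because $k(\theta;T)=K(\theta)-K(-\theta)$. Expanding $k$ gives (3.4) with
$$M_j=-\frac1{j!}\int_0^\tau\theta^jR'\,d\theta .$$
By (A.2), $M_j/s^{5+j}$ is smooth. Its value at $s=0$ is
$$m_j=-\frac1{j!}\int_0^\infty\theta^jR_0'(\theta)\,d\theta,\tag{A.5}$$
where $R_0$ is the autocorrelation of $(1-\theta^2/2)^+$. One more integration by parts shows that $m_j>0$. $\Box$

### Proof of Theorem 3.3

We begin in normalized parameters, where the Hopf curve is $\eta=0$. The grazing curve is $\eta=H(0)=-a\mu^2+O(\mu^3)$. On $(-1,0]$ the derivative $H'$ has the sign of $-a$, and $H\to0$ as $\rho\to-1$.

By Lemma 3.2, $\psi_0=-\alpha/(2\pi)$ at the origin. So for $s\ge0$,
$$H'(s^2)=-2a\mu^2\big(1+O(\mu)+O(s^2)\big)-\frac{\sqrt2\,\alpha}{\pi}s\,\big(1+O(\mu)+O(s)\big).$$
The right side is smooth and has nonzero $s$-derivative. If $a\alpha>0$ it has no zero with $s\ge0$, and $H$ is strictly monotone. If $a\alpha<0$ it has exactly one, at
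$$s_*(\mu)=-\frac{\sqrt2\,\pi a}{\alpha}\mu^2+O(\mu^3),$$
and $s_*$ is smooth. There $\mathcal P$ is smooth, $H''\ne0$ and $\Delta_\eta\ne0$, so the saddle-node bifurcation is nondegenerate. Moreover
$$H(s_*^2)-H(0)=-2a\mu^2s_*^2-\frac{2\sqrt2\,\alpha}{3\pi}s_*^3+O(\mu^7)=-\frac{4\pi^2a^3}{3\alpha^2}\mu^6+O(\mu^7).$$

Shrink $\rho_0$ if necessary. Near $\rho=\rho_0$ the function $H$ then has the sign of $-\alpha$ and is bounded away from zero, uniformly for small $\mu$. The stated numbers of solutions of $H(\rho)=\eta$ follow. Lemma 3.1(c) gives the multipliers.

Finally, the normalization replaces $a$ and $\alpha$ by $a/\omega$ and $\alpha/\omega$. Near the three curves the normalized $\mu$ equals $d\mu(1+O(\mu))$. The derivative of the normalized $\eta$ with respect to the original $\eta$ is $\nu_\eta/\omega+O(\mu)$. Substitution gives $h_2$ and $h_3$. $\Box$

### Proof of Theorem 4.1

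**(a)** The claims about $m$ follow from Lemma 3.2. For $\mu>0$, $H'$ does not vanish on $\rho\le0$. For $s>0$, equation (3.1) gives
$$\frac{d}{ds}H(s^2)=\mu^2s\,a_1(s)+\psi_0s^2a_2(s)+s^4b_1(s),$$
where all functions are smooth in $(s,\mu,\kappa)$, and $a_1$ and $a_2$ do not vanish. Dividing by $sa_1$ and differentiating gives
$$\psi_0a_3(s)+s^2b_2(s),\qquad a_3\ne0 .$$
If $\alpha\ne0$ this has no small zero. By Rolle's theorem $H'$ then has at most one zero, and $H=\eta$ has at most two solutions.

If $5\le m<\infty$, divide by $a_3$ and differentiate again to obtain $s\,b_3(s)$. At $\mu=0$, $\kappa=0$, each $b_i$ vanishes to order exactly $m-5$. Hence $\partial_s^{m-5}b_3\ne0$ nearby, and $b_3$ has at most $m-5$ small zeros. So $H'$ has at most $m-3$ zeros, and $H=\eta$ has at most $m-2$ solutions.

**(b)** The value $k(0;T)=g^{\sf T}c_h$ is independent of $T$, and $T=2\pi+O(s^3)$. Thus
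$$W=\sum_{j=0}^3k_jM_j+O(s^9),$$
and (3.3) gives the claim.

**(c)** If $p_R({\rm i})=0$, then $\alpha=\beta=0$ and $H_0$ vanishes identically for (3.2).

The Fourier coefficients of $K$ are $G(2\pi{\rm i}j/T)/T$, for $j\in\mathbb Z$. As $G$ is rational, $k(\cdot\,;T)\equiv0$ if and only if $G$ is even. Since $G$ has no imaginary poles, (A.4) shows that $p_R/p_L$ is even if and only if $\alpha=0$ and $G$ is even. In that case $W\equiv0$, so $m=\infty$.

Now let $n\le4$ and exclude these two cases. If $\alpha\ne0$ then $m=3$. Otherwise $\beta\ne0$, $n\ge1$, and $k=k(\cdot\,;2\pi)$ is not identically zero.

Suppose that $k_0=\dots=k_{n-1}=0$. Since $k(2\pi-\theta)=-k(\theta)$, the same derivatives vanish at $2\pi$. Let $p_B$ be the characteristic polynomial of $B$. Then $p_B(-\partial_\theta)p_B(\partial_\theta)k=0$. Multiplying by $k$ and integrating by parts gives
$$\int_0^{2\pi}\big(p_B(\partial_\theta)k\big)^2d\theta=0 .$$
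So $k$ solves a linear equation of order $n$ with zero initial data. Then $k\equiv0$, a contradiction. Hence $k_j\ne0$ for some $j\le n-1\le3$, and (b) gives $m\le n+4=N+2$. $\Box$

### Proof of Theorem 4.2

Theorem 4.1 gives $\mathcal C(N)\le N$ for $N\le6$. Theorem 3.3(b) gives $\mathcal C(2)\ge2$. It remains to prove finiteness, and the lower bounds for $N\ge3$.

**Step 1: finiteness.** Fix $N$ and consider functions of the data $(\alpha,\beta,B,c_h,g)$ of (3.2). Let $\mathcal A$ be the real algebra generated by the entries of these data, of $e^{2\pi B}$, and of $(e^{2\pi B}-{\rm Id})^{-1}$.

The section $\Sigma$ is given by $p=1+\rho-g^{\sf T}Y$ and $q=\eta p+g^{\sf T}BY$. At the base point, both flows near $t=0$, and the left flow near $t=2\pi$, have Taylor coefficients in $\mathcal A$. The equations for $\theta_\pm$ and for the return time have nonzero numerical derivatives. The fixed point equation has a Jacobian that is invertible over $\mathcal A$, by (A.1). Solving order by order shows that every Taylor coefficient of $H_0$ belongs to $\mathcal A$.

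By Hilbert's basis theorem, the ideal of these coefficients is generated by those of index at most some $m_N$. Every finite order is therefore at most $m_N$. Theorem 4.1(a) gives $\mathcal C(N)<\infty$.

**Step 2: weakly coupled modes.** A *mode* is a pair $(\lambda,r)$ with ${\rm Re}\,\lambda<0$. Either both numbers are real and the mode has dimension one, or $\lambda\notin\mathbb R$, $r\in\mathbb C$ and it has dimension two. Given modes of total dimension $n$, take (3.2) with $\alpha=0$, $\beta=1$ and
$$\dot Y_l=\lambda_lY_l+u,\qquad g^{\sf T}Y=\varepsilon\sum_l{\rm Re}(r_lY_l).$$
The quotient $W/\varepsilon$ is smooth in $s$, $\varepsilon$ and the modes.

At $\varepsilon=0$ the equation for $\zeta$ decouples. Then $M_j(s)$ and $T(s)=2\pi+t_3s^3+O(s^4)$, where $t_3\ne0$, do not depend on the modes. For a single eigenvalue with unit weight, $k=\cosh\lambda\theta-\coth(\lambda T/2)\sinh\lambda\theta$. So at $\varepsilon=0$ the Taylor series of $W/(\varepsilon s^5)$ is
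$$\sum_jw_js^j=\sum_l{\rm Re}\big(r_l\,\phi(s;\lambda_l)\big),$$
where
$$s^5\phi(s;\lambda)=\sum_{j\text{ even}}\lambda^jM_j(s)-\coth\frac{\lambda T(s)}2\sum_{j\text{ odd}}\lambda^jM_j(s).\tag{A.6}$$

Say that the modes have *level* $L$ if $w_0=\dots=w_{L-1}=0\ne w_L$, and $w_0,\dots,w_{L-1}$ have independent differentials with respect to the modes. One real mode with $r\ne0$ has level $0$.

**Step 3: level $L$ implies $\mathcal C(n+2)\ge L+3$.** Fix a small $\varepsilon\ne0$. By the implicit function theorem, the Taylor coefficients of $W/s^5$ have the same vanishing and independence properties at slightly adjusted modes. Let $\kappa$ consist of $\alpha$ and the deviations from these modes.

In coordinates $(x_1,q,Y)$ put $\zeta=x_1+\mu-g^{\sf T}Y+{\rm i}q$, and consider
$$\dot\zeta=(\eta+{\rm i})\zeta+a|\zeta|^2\zeta+(\alpha+{\rm i})x_1^+,\qquad\dot Y=BY+c_hx_1^+,\qquad a=\pm1 .$$
This family satisfies i)–iv) and has order $L+5$. Its blow-up at $\mu=0$ is (3.2).

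Begin with $\mu=\alpha=0$. Perturb the coefficients of $s^{L-1},\dots,s^0$ in $W/s^5$ in turn, with alternating signs and rapidly decreasing sizes. By (3.3), $H(s^2)$ then alternates in sign at arbitrarily small points $s_1>\dots>s_{L+1}>0$. A much smaller $\alpha$ of suitable sign extends the alternation to a point $s_{L+2}<s_{L+1}$. The sign at this last point is determined in advance by $\varepsilon w_L$ and $L$, and we choose $a$ to have that sign.

Now take $\mu>0$ smaller still. Then $aH$ is strictly decreasing on $\rho\le0$, and $H(0)=O(\mu^2)$. Choose $a\eta$ slightly larger than $aH(0)$. The function $a(H-\eta)$ is positive at a small negative $\rho$, negative at $0$, positive at $s_{L+2}^2$, and continues to alternate up to $s_1^2$. It therefore has at least $L+3$ zeros.

By Sard's theorem we may take $\eta$ to be a regular value of $H$. We can then select $L+3$ zeros at which $H'$ alternates in sign. Since $B$ is stable, Lemma 3.1(c) shows that these cycles are hyperbolic and alternately stable and unstable.

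**Step 4: two limiting modes.** Put $s=\sigma/S$ and let $S\to\infty$. The following limits are coefficientwise in $\sigma$. They are locally uniform and holomorphic in the parameters $\Lambda$ and $v$, so they also hold for derivatives in these parameters.

For $\lambda=-S\Lambda$ with ${\rm Re}\,\Lambda>0$, the hyperbolic cotangent in (A.6) tends to $-1$. Hence $\phi\to\sum_jm_j(-\Lambda\sigma)^j$.

Next fix $b>0$, and let $n_S$ be an integer nearest to $bS/\sqrt2$. For $v^3\notin\mathbb R$ put
$$\lambda={\rm i}n_S\Big(1-\frac{t_3v^3}{2\pi S^3}\Big).$$
Then ${\rm Re}\,\lambda\ne0$. Since $\phi$ is even in $\lambda$, the mode may use whichever of $\pm\lambda$ has negative real part. We have
$$\frac{\lambda T}2-{\rm i}\pi n_S=\frac{{\rm i}n_St_3}{2S^3}\big(\sigma^3-v^3+o(1)\big).$$
By (A.5),
$$\sum_{j\text{ odd}}m_j({\rm i}y)^j={\rm i}y\int_0^\infty R_0\cos y\theta\,d\theta=\frac{{\rm i}y}2\Big(\int(1-\theta^2/2)^+\cos y\theta\,d\theta\Big)^2=8\sqrt2\,{\rm i}\,\Theta(\sqrt2y),$$
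where
$$\Theta(y)=\frac{(\sin y-y\cos y)^2}{y^5}=\frac y9\Big(1-\frac{y^2}5+\frac{3y^4}{175}-\cdots\Big).$$
It follows from (A.6) that
$$\frac{n_St_3}{16\sqrt2\,S^3}\,\phi\to\frac{\Theta(b\sigma)}{v^3-\sigma^3}.$$

After rescaling $r$, single modes thus approximate each of the series
$$\text{(R)}\quad r\sum_jm_j(-\Lambda\sigma)^j,\qquad\qquad\text{(C)}\quad{\rm Re}\,\frac{r\,\Theta(b\sigma)}{v^3-\sigma^3}.$$
Type (R) has $r\in\mathbb R$, $\Lambda>0$ and dimension one. Type (C) has $r\in\mathbb C$, $v^3\notin\mathbb R$ and dimension two.

**Step 5: raising the level.** Let $\sum f_j\sigma^j$ be a finite sum of series of types (R) and (C). Call it a *block of length $\ell$ at $L$* if
$$(f_L,\dots,f_{L+\ell-1})=(1,0,\dots,0),\qquad f_{L+\ell}\ne0,$$
and $f_L,\dots,f_{L+\ell-1}$ have independent differentials in the variables $r,\Lambda,v$. The numbers $b$ are held fixed.

We claim that such a block raises level $L$ to level $L+\ell$. Let $w^*\ne0$ be the value of $w_L$ for the given modes. Adjoin the modes that approximate the block, with their weights multiplied by $-w^*S^{-L}$. The new coefficients are
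$$w_j-w^*S^{j-L}\big(f_j+o(1)\big).$$
Divide those with $j>L$ by $S^{j-L}$. As $S\to\infty$, the first $L+\ell$ coefficients converge in $C^1$ to
$$\big(w_0,\dots,w_{L-1},\ w_L-w^*f_L,\ -w^*f_{L+1},\dots,-w^*f_{L+\ell-1}\big).$$
This map vanishes at the given parameters, and its derivative there is block triangular and onto. The next coefficient tends to $-w^*f_{L+\ell}\ne0$. The implicit function theorem proves the claim for large $S$.

**Step 6: proof of (a) and (b).** Since every $m_j$ is positive, one series of type (R) gives a block of length $1$ at any $L$. Starting from one real mode, we reach level $n-1$ in dimension $n$. By Step 3, $\mathcal C(N)\ge N$, which completes (a).

There is also a block of dimension $4$ and length $5$ at $L=0$. Two series of type (R), with rates $\Lambda$ and $2\Lambda$, can be given the combined coefficients
$$\frac{m_j}{3m_0}(-\Lambda)^j(4-2^j).$$
Their two weights are uniquely determined by requiring the values $1$ at $j=0$ and $0$ at $j=2$. Add a series of type (C) with $b=1$. Its first six coefficients are
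$$\big(0,\ A,\ 0,\ -\tfrac15A,\ A',\ \tfrac3{175}A\big),$$
where $9A={\rm Re}(rv^{-3})$ and $9A'={\rm Re}(rv^{-6})$. These are independent real coordinates for $r$, because $v^3\notin\mathbb R$.

The conditions $f_1=f_4=0$ give $A=2m_1\Lambda/(3m_0)$ and $A'=0$. Then
$$f_3=\frac{4m_3\Lambda^3-\frac25m_1\Lambda}{3m_0}$$
has a simple positive root $\Lambda$. At this root
$$f_5=\frac{28m_5\Lambda^5}{3m_0}+\frac{3A}{175}>0 .$$
Each equation was solved with a nonsingular derivative, so the five differentials are independent.

Adjoining this block to one real mode gives level $5$ in dimension $5$. Blocks of length $1$ then give level $n$ in every dimension $n\ge5$. Hence $\mathcal C(N)\ge N+1$ for $N\ge7$, which completes (b).

**Step 7: proof of (c).** We show that, for all sufficiently large $L$, two series of type (C) form a block of length $8$ at $L$.

Write $\Theta(y)=\sum\Theta_ly^l$. The coefficient of $\sigma^j$ in $\Theta(b\sigma)/(v^3-\sigma^3)$ is
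$$v^{-j-3}\sum_{l\le j,\ l\equiv j\ ({\rm mod}\ 3)}\Theta_l(bv)^l .$$
Replace $r$ by $3v^{L+3}r$, and let $L\to\infty$ in a fixed residue class modulo $3$. Because $\Theta$ is entire, the coefficients of index $L+h$, for $0\le h\le8$, converge to the real parts of
$$Z_h(r,v;b)=r\sum_{\xi^3=1}\xi^{-L}\,\Theta(\xi bv)\,(\xi v)^{-h}.$$
This limit and the two below are locally uniform limits of holomorphic functions, so they hold in $C^1$. We use the estimate
$$\Theta(y)=\frac{e^{\mp2{\rm i}y}}{4y^3}\big(1+O(1/y)\big),$$
which holds as $y\to\infty$ in closed sectors of the half-plane $\pm{\rm Im}\,y>0$.

For one series take parameters $(r',v',b')$ with $v'$ near ${\rm i}$. The term $\xi=1$ dominates, so
$$Z_h\big(r'/\Theta(b'v'),\,v';\,b'\big)\to r'v'^{-h}\quad\text{as }b'\to\infty .$$

For the other series, now let $\xi=e^{2\pi{\rm i}/3}$ and put
$$v={\rm i}+\frac\delta b,\qquad r=\frac{A_2\,\xi^{-L}}{\Theta(\bar\xi bv)},\qquad A_2\ne0 .$$
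Let $b\to\infty$ through integer multiples of $\pi/\sqrt3$. Then $\Theta(\xi bv)/\Theta(\bar\xi bv)\to e^{-2\sqrt3\,\delta}$. The two terms of $Z_h$ that belong to $\xi$ and $\bar\xi$ therefore tend to
$$A_1({\rm i}\xi)^{-h}+A_2({\rm i}\bar\xi)^{-h},\qquad A_1=A_2\,\xi^{-2L}e^{-2\sqrt3\,\delta}.$$
The map $(\delta,A_2)\mapsto(A_1,A_2)$ is locally invertible, and its image consists of all pairs of nonzero complex numbers.

The remaining term is $Qv^{-h}$, where $Q=r\Theta(bv)\to\infty$. For $A_3,A_4\in\mathbb C$ choose $r'=A_3-Q$ and $v'=ve^{A_4/Q}$. Then
$$Qv^{-h}+r'v'^{-h}\to(A_3+hA_4)\,{\rm i}^{-h}.$$
In the iterated limit, the coefficients $f_{L+h}$ of the sum of the two series thus become
$$y_h={\rm Re}\big[A_1({\rm i}\xi)^{-h}+A_2({\rm i}\bar\xi)^{-h}+(A_3+hA_4)\,{\rm i}^{-h}\big].$$

As $(A_1,\dots,A_4)$ ranges over $\mathbb C^4$, this is the general real solution of the linear recurrence with characteristic polynomial $(t^6+1)(t^2+1)$. So $(A_1,\dots,A_4)\mapsto(y_0,\dots,y_7)$ is a real-linear isomorphism.

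Take the solution with $(y_0,\dots,y_7)=(1,0,\dots,0)$. It has $y_8=-1$. It also has $A_1A_2\ne0$. Otherwise it would satisfy a recurrence of order six with nonzero characteristic roots, and its seven consecutive zeros would force $y_0=0$.

This regular solution persists under small $C^1$ perturbations. We fix $b$ large, then $b'$ large, and then take any sufficiently large $L$ in the residue class. Treating the three classes in turn gives an integer $L_0$ such that a block of dimension $4$ and length $8$ exists at every $L\ge L_0$.

Finally, for $n>L_0$ write $n=1+L_0+4j+j'$ with $0\le j'\le3$. Start from one real mode. Adjoin $L_0$ blocks of length $1$, then $j$ blocks of length $8$, then $j'$ blocks of length $1$. The resulting level is
$$L_0+8j+j'\ge2n-L_0-5 .$$
Step 3 gives $\mathcal C(N)\ge2N-L_0-6$. For $n\le L_0$ the same bound follows from $\mathcal C(N)\ge N$. $\Box$
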